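\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\fa{\mathfrak{a}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\cD{\mathcal{D}}
\def\cM{\mathcal{M}}
\def\cP{\mathcal{P}}
\def\bC{\mathbb{C}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\ptl{\partial}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\title{Classification of simple modules with a finite dimensional weight space over the generalized $N=1$ superconformal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the simple modules with at least one nonzero finite dimensional weight space over the Ramond, Neveu--Schwarz and Virasoro algebras indexed by an arbitrary nonzero subgroup of $\bC$, and determine which of them are Harish-Chandra modules. The method applies to many larger Lie superalgebras. For the Witt algebras $W_n$ over $\bC$ it proves a conjecture of Mazorchuk and Zhao on mixed modules.
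\end{abstract}

\section{Introduction}

A Harish-Chandra module is a weight module all of whose weight spaces are finite dimensional. Mathieu \cite{M} proved that a simple Harish-Chandra module over the Virasoro algebra has a highest weight, has a lowest weight, or belongs to the intermediate series. Su \cite{S1} proved the same for the $N=1$ superconformal algebras, and Cai, Liu and L\"u \cite{CLL} found a short proof for the Ramond algebra by means of the $A$-cover of Billig and Futorny \cite{BF}. Classifications are now available for the Witt superalgebras \cite{BFIK,XL}, the contact superconformal algebras with $N\ne4$ \cite{CL}, and the known superconformal algebras of rank at least one \cite{MMZ}.

Mathieu's theorem has also been extended in two other directions. First, the index group $\bZ$ may be replaced by any subgroup $\Gamma$ of $\bC$. The simple Harish-Chandra modules over $\Vir[\Gamma]$ were classified in \cite{LZ,GLZ}. For the corresponding superalgebras \cite{SZ}, Su \cite{S2,S3} treated finitely generated $\Gamma$: he determined the uniformly bounded simple modules and gave a partial description of the other Harish-Chandra modules. Second, one may assume that only one nonzero weight space is finite dimensional. Mazorchuk and Zhao \cite{MZ1} showed that a simple Virasoro module with this property is a Harish-Chandra module; see \cite{SS,ZX} for the Heisenberg--Virasoro and Neveu--Schwarz algebras. This fails for noncyclic $\Gamma$, and for the Witt algebras $W_n$ with $n>1$. These algebras have simple \emph{mixed} modules, in which finite and infinite multiplicities both occur. It was conjectured in \cite{MZ2} that a mixed $W_n$-module is neither dense nor punctured.

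In this paper we make both extensions at once. For every $\Gamma$ we classify the simple modules with a nonzero finite dimensional weight space over the Ramond, Neveu--Schwarz and Virasoro algebras (Theorem \ref{main}). They are the simple quotients of the modules induced from the intermediate series of a subgroup $H$ of the index group, along a total order on the quotient by $H$; for $H=0$ they are highest weight modules. A nontrivial one is a Harish-Chandra module exactly when the quotient group is cyclic. The main theorem of \cite{CLL} is the Ramond case with $\Gamma=\bZ$ and all multiplicities finite. To our knowledge the result is new even for $\Vir[\Gamma]$.

For finitely generated index groups we prove the reduction to cuspidal modules for a large class of Lie superalgebras (Theorem \ref{general}), without classifying the cuspidal modules in that generality. It follows that the classifications for the Witt, contact and Cheng--Kac superconformal algebras need only one nonzero finite dimensional weight space. We also prove the conjecture of \cite{MZ2} over $\bC$, and show that every simple weight $W_n$-module is dense, punctured or cut (Theorem \ref{witt}).

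Section 2 contains the definitions and the results we quote. In Section 3 we single out the directions in which a module grows polynomially, and prove an inequality between multiplicities along them. Section 4 deals with modules that grow polynomially in every direction. The classification is completed in Section 5.

We work over $\bC$, write $\bN=\{1,2,\dots\}$, and let $U(\fa)$ be the enveloping algebra of $\fa$. Modules and submodules over superalgebras are $\bZ_2$-graded.

\section{Preliminaries}

Let $\Gamma\neq0$ be a subgroup of $\bC$, and let $s\in\bC$ with $2s\in\Gamma$. The Lie superalgebra $\fs[\Gamma,s]$ has a basis consisting of even elements $L_\alpha$ $(\alpha\in\Gamma)$, odd elements $G_p$ $(p\in s+\Gamma)$ and an even central element $C$, with
\begin{align*}
[L_\alpha,L_\beta]&=(\beta-\alpha)L_{\alpha+\beta}+\delta_{\alpha+\beta,0}\tfrac{\beta^3}{12}C,\\
[L_\alpha,G_p]&=(p-\tfrac{\alpha}{2})G_{\alpha+p},\qquad
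[G_p,G_q]=-2L_{p+q}-\delta_{p+q,0}\tfrac{p^2}{3}C.
\end{align*}
Its even part is $\Vir[\Gamma]$. The Ramond algebra is $\fs[\bZ,0]$ and the Neveu--Schwarz algebra is $\fs[\bZ,\frac12]$. We have shifted the usual $L_0$ by $C/24$.

We call a Lie superalgebra $\fg$ \emph{admissible} with index group $\Lambda$ if the following hold.
\begin{enumerate}
\item[(A1)] Either $\fg$ contains $\Vir[\Gamma]$ and $\Lambda=\Gamma$, or $\fg$ contains $\fs[\Gamma,s]$ and $\Lambda=\Gamma+\bZ s$. Here $C$ is central in $\fg$ and is allowed to be zero.
\item[(A2)] $\fg=\bigoplus_{\beta\in\Lambda}\fg_\beta$, where $\fg_\beta$ is the $\beta$-eigenspace of $\mathrm{ad}\,L_0$, and $\dim\fg_0<\infty$.
\item[(A3)] The spaces $\fg_\beta$, $\beta\ne0$, are spanned by the members of finitely many \emph{families} $x=(x_\beta)$, one of which is $(L_\beta)$. Each family is indexed by a coset of $\Gamma$ in $\Lambda$ and consists of elements $x_\beta\in\fg_\beta$ of one parity. There is $m_0$ such that, for all families $x,y$ and all $\alpha\in\Gamma$, the maps $k\mapsto[x_{\beta+k\alpha},y_{\gamma-k\alpha}]$ on $\bZ$ are polynomials of degree less than $m_0$.
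\end{enumerate}
The last condition is the usual locality of formal distributions, and holds whenever the structure constants are polynomial. Thus $\Vir[\Gamma]$ and $\fs[\Gamma,s]$ are admissible. So are the superconformal algebras $W(N)$, $K(N)$ (in Ramond or Neveu--Schwarz form) and $CK_6$, and their central extensions by polynomial cocycles; see \cite{MMZ} for their definitions. From now on $\fg$ is admissible. Note that $2\Lambda\subseteq\Gamma$. For $S\subseteq\Lambda$ put $\fg_S=\bigoplus_{\beta\in S}\fg_\beta$. If $H\neq0$ is a subgroup of $\Lambda$, then $\fg_H$ is admissible with index group $H$.

A \emph{weight module} $V$ is a module on which $L_0$ is diagonalizable and $C$ acts as a scalar, always denoted by $c$. We write $V_\mu$ for the eigenspaces of $L_0$, and put $V_S=\bigoplus_{\mu\in S}V_\mu$, $V^*=\bigoplus_\mu (V_\mu)^*$ and $\Supp V=\{\mu\mid V_\mu\ne0\}$. The module is \emph{cuspidal} if the multiplicities $\dim V_\mu$ have a finite upper bound. We call $\mu\in\bC$ \emph{regular} if $(\mu,c)\neq(0,0)$. If $L_0$ has a nonzero finite dimensional eigenspace in a simple module $V$, then this eigenspace generates $V$. Hence $V$ is a weight module and $\fg_0$ acts on it locally finitely.

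The \emph{density module} $F_\Gamma(\lambda,b)$ over $\Vir[\Gamma]$ has basis $e_\mu$ $(\mu\in\lambda+\Gamma)$, with $c=0$ and $L_\alpha e_\mu=(\mu+b\alpha)e_{\mu+\alpha}$. It is simple if $\lambda\notin\Gamma$, and its dual is $F_\Gamma(-\lambda,1-b)$. For $\fg=\Vir[\Gamma]$ or $\fs[\Gamma,s]$, let $T(\lambda,b)$ be the module with even basis $e_\mu$ and odd basis $e'_\mu$ $(\mu\in\lambda+\Lambda)$, $c=0$, and
\begin{align*}
L_\alpha e_\mu&=(\mu+b\alpha)e_{\mu+\alpha},& L_\alpha e'_\mu&=(\mu+(b+\tfrac12)\alpha)e'_{\mu+\alpha},\\
G_pe_\mu&=(\mu+2bp)e'_{\mu+p},& G_pe'_\mu&=-e_{\mu+p}.
\end{align*}
The simple subquotients of the $T(\lambda,b)$ and their parity changes form the \emph{intermediate series}.

A submonoid $P\subseteq\Lambda$ is \emph{parabolic} if $P\cup(-P)=\Lambda$. It amounts to a subgroup $H=P\cap(-P)$ together with a total order on the group $\Lambda/H$. We write $\mu\succ\nu$ if $\mu-\nu\in P\setminus H$. Let $X$ be a simple weight $\fg_H$-module, and let $\fg_{P\setminus H}$ act on it as zero. Then $U(\fg)\otimes_{U(\fg_P)}X$ has a unique simple quotient $L(P,X)$. It satisfies $L(P,X)_{\mu+H}=X$ for $\mu\in\Supp X$. In particular $L(\Lambda,X)=X$.

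For $0\ne\alpha\in\Gamma$, let $\fn_\alpha$ be the span of the $L_{k\alpha}$, $k\in\bN$. A nonzero weight vector killed by $\fn_\alpha$ is called \emph{$\alpha$-singular}. The elements
\[
\ell_k=\alpha^{-1}L_{k\alpha}+\delta_{k,0}\tfrac{\alpha}{24}C\qquad(k\in\bZ)
\]
are said to be \emph{attached to} $\alpha$. They satisfy $[\ell_j,\ell_k]=(k-j)\ell_{j+k}+\delta_{j+k,0}\frac{k^3-k}{12}\alpha C$, so $\Vir[\bZ\alpha]$ is the Virasoro algebra with central element $\alpha C$. We use three known results about it.

\begin{lemm}[\cite{M}]\label{mathieu}
A nonzero cuspidal $\Vir[\bZ\alpha]$-module supported in one coset of $\bZ\alpha$ has $c=0$ and finite length. Its composition factors are subquotients of density modules.
\end{lemm}

\begin{lemm}[{\cite[Corollary 3.7]{BF}}]\label{BF}
Given $n$, there is $m$ such that every cuspidal module with $c=0$ and length at most $n$ is killed by all the differentiators $\sum_{i=0}^m(-1)^i\binom mi\ell_{j-i}\ell_{k+i}$ $(j,k\in\bZ)$ of order $m$.
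\end{lemm}

\begin{lemm}[Kac determinant formula, see \cite{KR}]\label{kac}
Consider the simple module generated by a vector $v$ with $\ell_{-k}v=0$ $(k\in\bN)$, $\ell_0v=hv$ and $\alpha Cv=c'v$. The multiplicity $d_N(c',h)$ of the eigenvalue $h+N$ of $\ell_0$ is the rank of a matrix whose entries are polynomials in $c',h$. If $c'=13+6t+6t^{-1}$, it equals the partition number $p(N)$ unless
\[
h-\frac{c'-1}{24}=-\frac{(it+j)^2}{4t}\quad\text{for some }i,j\in\bN\text{ with }ij\le N.
\]
\end{lemm}

\section{Weight multiplicities}

In this section $V$ is a weight $\fg$-module. Let $0\ne\alpha\in\Gamma$. We say that a weight vector $v$ \emph{grows polynomially along} $\alpha$ if $\dim U(\fn_\alpha)_{k\alpha}v$ is bounded by a polynomial in $k$. It then does so along every positive multiple of $\alpha$. A nonzero $\alpha\in\Lambda$ is \emph{slow} for $V$ if there is $m\in\bN$ such that $m\alpha\in\Gamma$ and every weight vector grows polynomially along $m\alpha$. Slowness is unchanged by positive rational scaling of $\alpha$. It passes to subquotients, also over subalgebras such as $\Vir[\bZ\alpha]$.

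\begin{lemm}\label{spread}
Let $V$ be simple. If one nonzero weight vector grows polynomially along $\alpha\in\Gamma$, for instance an $\alpha$-singular vector, then $\alpha$ is slow. In particular, $0\ne\alpha\in\Lambda$ is slow if, for some $\mu\in\Supp V$, the numbers $\dim V_{\mu+k\alpha}$ are bounded for large $k$.
\end{lemm}
\begin{proof}
For $x\in\fg_\beta$ we have $U(\fn_\alpha)_{k\alpha}xv\subseteq\sum_{j=0}^k\fg_{\beta+j\alpha}U(\fn_\alpha)_{(k-j)\alpha}v$, and the numbers $\dim\fg_\gamma$ are bounded. So the vectors growing polynomially along $\alpha$ span a submodule.
\end{proof}

\begin{lemm}\label{growth}
Let $\alpha\in\Gamma$ be slow and let $\mu$ be regular. Then $V_\mu$ contains no $(-\alpha)$-singular vector, and $(V_\mu)^*\subseteq V^*$ contains no $\alpha$-singular vector.
\end{lemm}
\begin{proof}
Let $v\in V_\mu$ be $(-\alpha)$-singular. Replacing $\alpha$ by a multiple, we may assume that $v$ grows polynomially along $\alpha$. For $m\in\bN$, apply Lemma \ref{kac} to $\Vir[\bZ m\alpha]$. We get $\dim U(\fn_\alpha)_{Nm\alpha}v\ge d_N(c',h)$, where
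\[
c'=m\alpha c,\qquad h-\frac{c'-1}{24}=\frac{\mu}{m\alpha}+\frac1{24}.
\]
If $c=0$, take $t=-3/2$. Then $(it+j)^2/4t\in\frac1{24}\bZ$, while $\mu/m\alpha\notin\frac1{24}\bZ$ for large $m$. For such an $m$ we have $d_N=p(N)$ for all $N$. If $c\ne0$, take $|t|\geq1$, so that $|t|\sim m|\alpha c|/6$, and put $N=\lfloor|t|/2\rfloor$. For $ij\le N$ we have $|(it+j)^2/4t|\ge|t|/16$, so $d_N=p(N)$ for large $m$. Both cases contradict polynomial growth.

Now let $f\in(V_\mu)^*$ be $\alpha$-singular, so that $f(\fn_\alpha V)=0$. Let $M$ be the largest $\Vir[\bZ\alpha]$-submodule on which $f$ vanishes. By the PBW theorem $M$ contains $V_{\mu-k\alpha}$ for all $k\in\bN$. Hence $V/M$ has a $(-\alpha)$-singular vector of weight $\mu$, which we have just excluded.
\end{proof}

Put $\Phi_0(\nu,\alpha)=\prod_{\epsilon\in\{0,\pm1\}}(\nu+\epsilon\alpha+c\alpha^2/24)$. The identity \eqref{R} below and its use in part (1) come from \cite{MZ1}.

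\begin{lemm}\label{gap}
Let the $\ell_k$ be attached to $\alpha\in\Gamma$, and let $v\in V_{\nu-\alpha}$ satisfy $\ell_1v=\ell_{-1}\ell_2v=0$.
\begin{enumerate}
\item If $\Phi_0(\nu,\alpha)\ne0$, then $\nu-\alpha$ is regular and $\fn_\alpha v=0$.
\item If $\nu=c=0$, put $u_0=0$ and $u_k=\ell_{k+1}v$ for $k\in\bN$. Then $\ell_ju_k=ku_{k+j}$ for $k\in\bN$ and $-1\le j\le2$. In particular $v$ grows polynomially along $\alpha$.
\end{enumerate}
\end{lemm}
\begin{proof}
Put $w=\ell_2v$. The condition $\ell_1v=0$ alone gives $\ell_{k+1}v=\ell_1^{k-1}w/(k-1)!$ for $k\in\bN$. Applying $[\ell_2,\ell_3]=\ell_5$ to $v$, we see that in any module
\begin{equation}\label{R}
\ell_1v=0\ \Longrightarrow\ R\,\ell_2v=0,\qquad\text{where }R=\ell_1^3-6\ell_2\ell_1+6\ell_3.
\end{equation}

(1) We have $\ell_{-1}w=0$ and $\ell_0w=hw$ with $h=1+\nu/\alpha+\alpha c/24$. Hence
\[
\ell_{-1}Rw=6(h-2)(\ell_1^2-2\ell_2)w,\quad \ell_{-1}(\ell_1^2-2\ell_2)w=4(h-1)\ell_1w,\quad \ell_{-1}\ell_1w=2hw.
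\]
Since $h(h-1)(h-2)=\alpha^{-3}\Phi_0(\nu,\alpha)$, we get $w=0$, and so $\fn_\alpha v=0$. If $\nu-\alpha$ were not regular, $\Phi_0(\nu,\alpha)$ would vanish.

(2) The cases $j=0,\pm1$ follow from $u_k=\ell_1^{k-1}w/(k-1)!$ and $h=1$. Put $z_k=\ell_2u_k-ku_{k+2}$, so that $\ell_{-1}z_k=kz_{k-1}$. Applying $[\ell_2,\ell_{k+1}]=(k-1)\ell_{k+3}$ to $v$ gives $z_k=\ell_{k+1}u_1-u_{k+2}$. Expand $\ell_{k+1}=(\mathrm{ad}\,\ell_1)^{k-1}\ell_2/(k-1)!$ and use $\sum_{j=1}^k(-1)^{j-1}j\binom{k+1}{j+1}=1$. This yields
\[
z_k=\sum_{j=1}^k\frac{(-1)^{j-1}}{(k-j)!}\,\ell_1^{k-j}z_j.
\]
Suppose that $k$ is minimal with $z_k\neq0$. If $k$ is even, the identity reads $z_k=-z_k$. If $k$ is odd, the identity for $k+1$ reads $2z_{k+1}=\ell_1z_k$, and applying $\ell_{-1}$ gives $2(k+1)z_k=2(k+2)z_k$. Both are impossible.
\end{proof}

Define
\[
\Phi(\nu,\alpha)=\Phi_0(\nu,\alpha)\,\Phi_0(\nu,2\alpha)\,(\nu+\alpha+c\alpha^2/6).
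\]
It is a product of seven factors $\nu+a\alpha+a'c\alpha^2$ with $a'\neq0$. So for regular $\nu$:
\begin{enumerate}
\item[(E1)] each of $\Phi(\nu,\alpha)$ and $\Phi(\nu-\alpha,\alpha)$ vanishes for at most $14$ values of $\alpha$;
\item[(E2)] for $\alpha\ne0$ and any $\beta$, we have $\Phi(\nu+k\beta,k\alpha)\ne0$ for all large $k$.
\end{enumerate}

\begin{prop}\label{ineq}
If $\alpha\in\Lambda$ is slow and $\Phi(\nu,\alpha)\neq0$, then $\dim V_{\nu+\alpha}\le3\dim V_\nu$.
\end{prop}
\begin{proof}
If $\alpha\in\Gamma$, the map $(L_{-\alpha},L_\alpha L_{-2\alpha}):V_{\nu+\alpha}\to V_\nu\oplus V_\nu$ is injective, by Lemma \ref{gap}(1) for $-\alpha$ and Lemma \ref{growth}. If $\alpha\notin\Gamma$, then $[G_\alpha,G_{-\alpha}]$ acts on $V_{\nu+\alpha}$ as $-2(\nu+\alpha+c\alpha^2/6)\ne0$. Thus $(G_{-\alpha},G_\alpha)$ embeds $V_{\nu+\alpha}$ in $V_\nu\oplus V_{\nu+2\alpha}$, and the first case applies to $2\alpha$.
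\end{proof}

We call the module $V$ \emph{slow} if every nonzero $\alpha\in\Lambda$ is slow for $V$.

\begin{coro}\label{nine}
If $V$ is slow, $\mu,\nu$ are regular and $\mu-\nu\in\Lambda$, then $\dim V_\mu\le9\dim V_\nu$.
\end{coro}
\begin{proof}
By (E1) there is $\rho\in\nu+\Lambda$, different from $\mu$ and $\nu$, with $\Phi(\nu,\rho-\nu)\Phi(\rho,\mu-\rho)\ne0$.
\end{proof}

\section{Cuspidal modules}

We show in this section that, for finitely generated $\Lambda$, a slow simple module with a nonzero finite dimensional weight space is cuspidal. The difficult case is that in which $c=0$ and the given weight is $0$, because Corollary \ref{nine} then says nothing. We begin with a counting argument of the kind familiar from the theory of holonomic modules.

\begin{lemm}\label{holonomic}
Fix $b_1,\dots,b_n\in\bC$. The dimension of the space of $\Vir[\bZ]$-invariant linear functionals on $F_\bZ(a_1,b_1)\otimes\dots\otimes F_\bZ(a_n,b_n)$ has a finite bound independent of $a=(a_1,\dots,a_n)$.
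\end{lemm}
\begin{proof}
Let $\cD$ be the algebra generated by $z_i^{\pm1}$ and $\theta_i=z_i\ptl/\ptl z_i$, $1\le i\le n$. The tensor product is $\cD/\sum_i\cD(\theta_i-a_i)$, with $L_k$ acting as $w_k=\sum_iz_i^k(\theta_i+b_ik)$. So the invariant functionals are the functionals $\varphi$ on the right module $\cM=\cD/\sum_kw_k\cD$ such that $\varphi(u\theta_i)=a_i\varphi(u)$ for all $u$ and $i$.

Let $\xi_i$ be the symbol of $\theta_i$. On the characteristic variety of $\cM$ we have $\sum_iz_i^k\xi_i=0$ for all $k$. Where the $z_i$ take exactly $q$ distinct values, these are $q$ independent linear conditions on $\xi$. Hence the variety has dimension at most $n$. This dimension is the Gelfand--Kirillov dimension of $\cM$, that is, the degree of its Hilbert polynomial (see \cite[Chapters 8 and 15]{MR}). Therefore $\dim\cM_{\le k}\le ek^n$ for $k\in\bN$, where $\cM_{\le k}$ is spanned by the words of length at most $k$ in the generators. The constant $e$ does not depend on $a$.

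Let $\varphi_1,\dots,\varphi_r$ be linearly independent invariant functionals. Choose $k_0$ and $u_j\in\cM_{\le k_0}$ with $\varphi_i(u_j)=\delta_{i,j}$. For $p,q\in\{0,\dots,k\}^n$, choose polynomials $f_q$ of degree at most $nk$ with $f_q(a+p)=\delta_{p,q}$. Then
\[
\varphi_i\big(u_jz^{-q}f_q(\theta)\,z^p\big)=f_q(a+p)\varphi_i(u_jz^{p-q})=\delta_{i,j}\delta_{p,q}.
\]
So the elements $u_jz^{-q}f_q(\theta)$ are linearly independent, and $r(k+1)^n\le e(k_0+2nk)^n$ for all $k\in\bN$. Thus $r\le e(2n)^n$.
\end{proof}

\begin{lemm}\label{zero}
Let $V$ be a slow weight $\fg$-module with $c=0$, $\Supp V\subseteq\Lambda$ and $\dim V_0<\infty$. For each nonzero $\alpha\in\Gamma$, the differentiators of some order attached to $\alpha$ kill $V$.
\end{lemm}
\begin{proof}
By Lemma \ref{growth}, neither $V$ nor $V^*$ has a singular vector of nonzero weight, in any direction. Below, submodules and homomorphisms are taken over $\Vir[\bZ\alpha]$. Let $Y$ be the simple module with basis $u_k$ $(k\ne0)$ and $\ell_ju_k=ku_{k+j}$, where $u_0=0$. It is a quotient of $F_{\bZ\alpha}(0,0)$, and $Y^*\cong Y$.

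\emph{Step 1: the module $E=V_{\bZ\alpha}$.} The subspace
\[
K=\{v\in(E^*)_{-\alpha}\mid \ell_1v=\ell_{-1}\ell_2v=\ell_1\ell_{-2}\ell_2v=0\}
\]
has finite codimension in $(E^*)_{-\alpha}$. We claim that every nonzero $v\in K$ generates a copy of $Y$. Let $u_1=\ell_2v,u_2,\dots$ be as in Lemma \ref{gap}(2). Applying $\ell_{-2}$ to $\ell_1^2u_1=2\ell_2u_1$ gives $6u_1=8u_1+2\ell_2\ell_{-2}u_1$. So $v+\ell_{-2}u_1$ is killed by $\ell_1$ and $\ell_2$, and must be zero. Now apply Lemma \ref{gap}(2) to $-\alpha$ and the vector $-u_1$. It produces vectors $u_{-1}=-v,u_{-2},\dots$ such that $\ell_ju_k=ku_{k+j}$ for $k<0$ and $-2\le j\le1$. The remaining relations $\ell_{\mp2}u_{\pm k}=\pm ku_{\pm(k-2)}$, $k\in\bN$, hold for $k=1$. They follow for all $k$ by induction from $[\ell_{\mp2},\ell_{\pm1}]=\pm3\ell_{\mp1}$. This proves the claim.

Thus $K$ generates a direct sum $M\subseteq E^*$ of copies of $Y$. Let $E'\subseteq E$ be the annihilator of $M$. The spaces $E'_\alpha$ and $E'_0$ are finite dimensional, so $E'$ is cuspidal by Corollary \ref{nine}. The quotient $E/E'$ embeds in $M^*$, so it is a direct sum of copies of $Y$. Hence $E$ is the sum of the submodules $B\supseteq E'$ such that $B/E'$ is $0$ or isomorphic to $Y$. These $B$ are cuspidal of bounded length. Their composition factors belong to a fixed finite list, and each is a quotient of a density module.

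\emph{Step 2: the other cosets.} Write $D_\gamma=L_\gamma$ for $\gamma\in\Gamma$ and $D_\gamma=G_\gamma$ for $\gamma\in\Lambda\setminus\Gamma$. Suppose that $\gamma,\gamma'\in\Gamma$ are nonzero and $\gamma\ne\pm\gamma'$, and put $\sigma=\gamma+\gamma'$. A vector killed by $L_\gamma$ and $L_{\gamma'}$ is killed successively by $L_\sigma$, $L_{\sigma+\gamma}$ and $L_{2\sigma}$, hence by $\fn_\sigma$. Also $G_\gamma^2=-L_{2\gamma}$. Therefore three operators $D_\gamma$ with distinct nonzero indices in one coset of $\Gamma$ have no common kernel on a weight space of $V$ or $V^*$ of nonzero weight.

Let $\delta\in\Lambda\setminus\bZ\alpha$. Let $Q$ and $Q'$ be the spans of the $D_\gamma$ with $\gamma\in\delta+\bZ\alpha$ and $\gamma\in-\delta+\bZ\alpha$, respectively. They are density modules with $b\in\{-1,-\frac12\}$. The preceding paragraph, applied to $V^*$, gives $V_{\delta+\bZ\alpha}=QE=\sum_BQB$. Applied to $V$, it gives embeddings
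\[
(D_{-\nu},D_{\alpha-\nu},D_{2\alpha-\nu}):(QB)_\nu\longrightarrow\bigoplus_{j=0}^2(Q'QB)_{j\alpha}\qquad(\nu\in\delta+\bZ\alpha).
\]
The image of $Q'QB$ in $E/E'$ is a direct sum of at most $\dim\Hom(Q'\otimes Q\otimes B,Y)$ copies of $Y$. Apply Lemma \ref{holonomic} with $n=4$ to each composition factor of $B$. It shows that this number is bounded independently of $\delta$ and $B$. So the modules $QB$ have a common bound on their multiplicities, and hence on their lengths.

Thus $V$ is a sum of cuspidal submodules of bounded length, and Lemma \ref{BF} applies.
\end{proof}

The next lemma extends the passage from even to odd differentiators in \cite[Section 3]{CLL}. It plays the role of Dong's lemma. For a family $x$ put $\tilde x_\beta=\beta x_\beta=[L_0,x_\beta]$.

\begin{lemm}\label{local}
Suppose that the differentiators of some order attached to $\alpha\in\Gamma$ kill a weight $\fg$-module $V$ with $c=0$. Then there is $m'$ such that, for all families $x,y$ and all indices $\beta,\gamma$, the operator $\tilde x_{\beta+k\alpha}\tilde y_{\gamma-k\alpha}$ on $V$ is a polynomial in $k$ of degree less than $m'$. For $\fg=\Vir[\Gamma]$ or $\fs[\Gamma,s]$ and $x,y\in\{L,G\}$, the same holds without tildes.
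\end{lemm}
\begin{proof}
Consider sequences of operators indexed by $\bZ$, each of one parity. Say that a pair $(a,b)$ has order $m$ if $k\mapsto a_kb_{n-k}$ is a polynomial of degree less than $m$ for every $n$. Assume this. Let $q$ be a third sequence such that $[q_k,a_{n-k}]$ and $[q_k,b_{n-k}]$ are also polynomials in $k$ of degree less than $m$ for every $n$. Fix $n$ and put
\[
f(i,j)=[q_{n-i-j},a_i]b_j,\qquad f'(i,j)=a_i[q_{n-i-j},b_j],
\]
so that $f\pm f'=[q_{n-i-j},a_ib_j]$ with a constant sign. Let $S$ and $S'$ be the shifts in $i$ and $j$. Then
\[
(S-1)^mf=0,\qquad(S'-1)^mf'=0,\qquad(S-S')^m(f\pm f')=0.
\]
So $(S'-1)^m(S-S')^mf=0$. Since $(S'-1)^{2m}$ lies in the ideal generated by $(S-1)^m$ and $(S-S')^m$, we get $(S'-1)^{3m}f=0$. Likewise $(S-1)^{3m}f'=0$. Thus, for any fixed $i$, we obtain a pair of order $3m$ on replacing $a$ by $([q_{k-i},a_i])_k$, or $b$ by $([q_{k-i},b_i])_k$.

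Start with $a_k=b_k=L_{k\alpha}$ and $m>m_0$. Replace $a$ using $q_k=x_{\beta+k\alpha}$, and then replace $b$ using $q_k=y_{\gamma+k\alpha}$, both times with $i=0$. This proves the first assertion with $m'=9m$. For the second, take at each step the difference of the sequences for $i=1$ and $i=0$. Indeed, for $x\in\{L,G\}$ the element $[x_{\eta-\alpha},L_\alpha]-[x_\eta,L_0]$ equals $2\alpha x_\eta$ or $\frac32\alpha x_\eta$.
\end{proof}

\begin{prop}\label{cusp}
Let $\Lambda$ be finitely generated, and let $V$ be a slow simple weight $\fg$-module on which $\fg_0$ acts locally finitely. If $\dim V_\lambda<\infty$ for some $\lambda\in\Supp V+\Lambda$, then $V$ is cuspidal.
\end{prop}
\begin{proof}
Let $r$ be the rank of $\Lambda$. Suppose first that $\lambda$ is regular. By Corollary \ref{nine} we only have to show that $\dim V_0<\infty$ when $c=0$. Identify $\Lambda$ with $\bZ^r$. By (A3), $\beta x_\beta$ is a linear combination of the $[L_{j\alpha},x_{\beta-j\alpha}]$, $1\le j\le m_0$. Taking for $\alpha$ twice a standard basis vector or its negative, we see by induction that all $\fg_\beta$ with $\beta\ne0$ lie in the subalgebra generated by finitely many of them. So the vectors of $V_0$ killed by all these $\fg_\beta$ form a subspace of finite codimension in $V_0$. This subspace is a submodule. If it is zero, we are done. Otherwise $V$ is a simple $\fg_0$-module, and is finite dimensional.

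Now let $\lambda=c=0$. By the first case, it is enough to show that every $V_\mu$ is finite dimensional. Fix a basis $\alpha_1,\dots,\alpha_r$ of $\Gamma$. By Lemmas \ref{zero} and \ref{local} there is $j\in\bN$ such that each operator $\tilde x_\beta\tilde y_{\tau-\beta}$, for fixed $\tau$, is a polynomial of degree less than $2^j$ in each coordinate of $\beta$.

There is a weight $\rho\in\Gamma\cap\Supp V$, since otherwise all $G_p$, and hence $L_0$, would act as zero. Choose a nonzero finite dimensional $\fg_0$-submodule $S\subseteq V_\rho$, taking $\rho=0$ and $S=V_0$ if $V_0\neq0$. Let $V^{(n)}$ be the span of all products of at most $n$ elements of $\fg$ applied to $S$. Then $V^{(n)}_\mu$ is spanned by the vectors
\begin{equation}\label{monomial}
\tilde x^1_{\beta_1}\cdots\tilde x^k_{\beta_k}v,\qquad k\le n,\quad v\in S,\quad \rho+\beta_1+\dots+\beta_k=\mu.
\end{equation}
Changing one partial sum $\beta_i+\dots+\beta_k$ affects only two adjacent factors. Hence, for fixed families and fixed $v$, the vector \eqref{monomial} is a polynomial in the coordinates of $\beta_1,\dots,\beta_{k-1}$. Therefore $\dim V^{(n)}_\mu<\infty$.

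It remains to prove that $V^{(n)}=V^{(n-1)}$ for $n=2rj+3$, for then $V=V^{(n)}$. Let $\pi$ be the class of \eqref{monomial} modulo $V^{(n-1)}$, with $k=n$. Permuting the factors changes $\pi$ only by a sign. Since $V_0\subseteq S$, it follows that $\pi=0$ whenever $\rho+\sum_{i\in I}\beta_i=0$ for some nonempty set $I$.

As $|\Lambda/\Gamma|\le2$, there are disjoint sets $I_0,\dots,I_{rj}\subseteq\{1,\dots,n-1\}$, each of size one or two, with $\gamma_l:=\sum_{i\in I_l}\beta_i\in\Gamma$. Let one $\beta_i$ vary in each $I_l$, let $\beta_n$ be determined by $\mu$, and fix the other indices arbitrarily. Then $\pi$ is a polynomial in $\gamma_0,\dots,\gamma_{rj}\in\Gamma$. Its degree in each coordinate of $\gamma_0$ is less than $2^j$, because the varying factor of $I_0$ can be moved next to the $n$-th factor. It vanishes at the $2^{rj}$ points
\[
\gamma_0=-\rho-\sum_{l\in J}\gamma_l,\qquad J\subseteq\{1,\dots,rj\}.
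\]
These conditions form a square linear system for the coefficients of $\pi$ as a polynomial in $\gamma_0$. Its determinant $\Delta$ is a polynomial in $\gamma_1,\dots,\gamma_{rj}$, and $\Delta\pi=0$. When these $\gamma_l$ are the elements $2^a\alpha_i$ $(0\le a<j$, $1\le i\le r)$, the points form a grid of side $2^j$. So $\Delta\neq0$, and $\pi=0$.
\end{proof}

For the $N=1$ algebras we can now identify the slow modules. For cuspidal modules and finitely generated $\Gamma$ the next theorem is due to Su (see \cite{S2,S3}). We include a proof of that case, which is dual to the $A$-cover argument of \cite{BF,CLL}. The passage to arbitrary $\Gamma$ follows \cite{GLZ}.

\begin{theo}\label{inter}
Let $\fg=\Vir[\Gamma]$ or $\fs[\Gamma,s]$, with $\Gamma$ arbitrary. A slow simple weight $\fg$-module $V$ with $0<\dim V_\lambda<\infty$ for some $\lambda$ belongs to the intermediate series.
\end{theo}
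\begin{proof}
We treat $\fs[\Gamma,s]$; for $\Vir[\Gamma]$ omit the odd elements.

Suppose first that $\Gamma\cong\bZ^r$. Then $V$ is cuspidal by Proposition \ref{cusp}, and $c=0$, so we work modulo $C$. We may assume that $V$ has a weight $\tau\neq0$, since otherwise $V$ is trivial. Let $A=\bC[\Gamma]$, with basis $t^\beta$, augmentation ideal $\fm$ and derivation $\ptl t^\beta=\beta t^\beta$. Write $t^\beta L=L_\beta$ and $t^\beta G=G_{s+\beta}$. For $f,g\in A$,
\[
[fL,gL]=(f\ptl g-g\ptl f)L,\quad[fL,gG]=(f\ptl g+sfg-\tfrac12g\ptl f)G,\quad[fG,gG]=-2t^{2s}fgL.
\]
So the spaces $\fa_k=\fm^kL+\fm^kG$ satisfy $[\fa_i,\fa_k]\subseteq\fa_{i+k-1}$. Let $\cP$ be the space of all linear functionals on $V$ that vanish on $\fa_kV$. It is a module over $\fa_1/\fa_k$.

For large $k$ it is nonzero. Indeed, take $0\ne\psi\in(V_\tau)^*$. For $v\in V_\mu$, put $\varphi(v)=\psi(L_{\tau-\mu}v)$ if $\mu\in\tau+\Gamma$, and $\varphi(v)=0$ otherwise. Then $\varphi\ne0$. By Lemmas \ref{BF} and \ref{local}, $\varphi(L_\beta v)$ and $\varphi(G_{s+\beta}v)$ are polynomials on $\Gamma$ of degree bounded independently of $v$. This means that $\varphi\in\cP$ for large $k$.

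The space $\cP$ is also finite dimensional. For $\varphi\in\cP$ and $v\in V_\mu$, the function $\nu\mapsto\varphi(L_{\nu-\mu}v)$ on $\mu+\Gamma$ is a polynomial of degree less than $k$, with value $\mu\varphi(v)$ at $\nu=\mu$. So $\varphi$ is determined by its restrictions to $V_0$ and to the $V_\nu$ with $\nu$ in a fixed finite grid in each $\Gamma$-coset of $\lambda+\Lambda$.

Let $J=\{f\in\fm\mid\ptl f\in\fm\}$. In suitable logarithmic coordinates, $A/\fm^k=\bC[z_1,\dots,z_r]/(z_1,\dots,z_r)^k$ and $\ptl=\ptl/\ptl z_1$. The Lie algebra $\fm L/\fm^kL$ is solvable, since $\fm^2L/\fm^kL$ is nilpotent, $[\fm L,\fm L]\subseteq JL$ and $[JL,JL]\subseteq\fm^2L$. Its derived algebra is all of $JL/\fm^kL$, because
\[
[z_1L,z_1^iyL]=(i-1)z_1^iyL,\qquad[yL,z_1^2L]=2z_1yL
\]
for monomials $y$ in $z_2,\dots,z_r$. By Lie's theorem the elements of $JL$ act nilpotently on $\cP$. So do those of $\fm G$, whose squares lie in $JL$. By Engel's theorem for Lie superalgebras (see \cite[Lemma 2.6]{CLL}), the ideal $JL+\fm G$ of $\fa_1$ kills a nonzero element of $\cP$. This ideal has codimension one, and $L_\beta-L_0\equiv\beta z_1L$ modulo $JL$. So there are a homogeneous $\varphi\neq0$ and $b\in\bC$ such that, for $v\in V_\mu$,
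\[
\varphi(L_\beta v)=(\mu+b\beta)\varphi(v),\qquad\text{and}\qquad\varphi'(v):=-\varphi(G_pv)\ \text{ is independent of }p.
\]
Then $\varphi'(G_pv)=\varphi(L_{2p}v)=(\mu+2bp)\varphi(v)$. Hence the map $v\mapsto\varphi(v)e_\mu+\varphi'(v)e'_\mu$ commutes with all $G_p$, and therefore with $\fg$. (For $\Vir[\Gamma]$ use $v\mapsto\varphi(v)e_\mu$.) It embeds $V$ in $T(\lambda,b)$, up to parity.

Now let $\Gamma$ be arbitrary. Recall that $V$ is determined by the simple $U(\fg)_0$-module $V_\lambda$. Fix $0\ne\alpha\in\Gamma$. For every sufficiently large finitely generated subgroup $\Lambda'\subseteq\Lambda$ containing $\alpha$ and $s$, the space $V_\lambda$ is simple over $U(\fg_{\Lambda'})_0$. It is then a weight space of a simple $\fg_{\Lambda'}$-subquotient of $V$, which is slow. So, up to parity, $V_\lambda$ is a $U(\fg_{\Lambda'})_0$-subquotient of some $T(\lambda,b)_\lambda$. For $b'=b$ or $b'=b+\frac12$, the number $(\lambda+b'\alpha)(\lambda+\alpha-b'\alpha)$ is an eigenvalue of $L_{-\alpha}L_\alpha$ on $V_\lambda$. Thus $b$ lies in a finite set $\mathcal B$ independent of $\Lambda'$. Take $\Lambda'$ so large that $U(\fg_{\Lambda'})_0$ and $U(\fg)_0$ have the same image in the endomorphisms of $V_\lambda\oplus\bigoplus_{b\in\mathcal B}T(\lambda,b)_\lambda$. Then $V_\lambda$ is a $U(\fg)_0$-subquotient of some $T(\lambda,b)_\lambda$, and $V$ is a subquotient of $T(\lambda,b)$, up to parity.
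\end{proof}

\section{Main results}

We return to an admissible $\fg$ with arbitrary index group. The first lemma is related to the decomposition theorem of Martin and Piard \cite{MP} for Harish-Chandra modules over the Virasoro algebra.

\begin{lemm}\label{truncate}
Let $V$ be a simple weight $\fg$-module, and suppose that $\alpha\in\Gamma$ is slow while $-\alpha$ is not. If $\nu$ is regular and $\dim V_\nu<\infty$, then $V_{\nu+k\alpha}=0$ for all large $k$.
\end{lemm}
\begin{proof}
Regard $E=V_{\nu+\bZ\alpha}$ as a $\Vir[\bZ\alpha]$-module, and order its weights $\nu+k\alpha$ by $k$. For a subquotient $M$ of $E$, let $M^\circ$ be the submodule of vectors killed by $L_{k\alpha}$ for all large $k$. We claim that the weights of $M^\circ$ are bounded above. For large $k$, the finite dimensional space $M^\circ_\nu$ is killed by $\fn_{k\alpha}$. So the $\Vir[\bZ k\alpha]$-submodule $M'$ that it generates has $M'_{\nu+k\alpha}=0$. Since $(M^\circ/M')_\nu=0$, Proposition \ref{ineq} gives $M^\circ_{\nu+k\alpha}=0$ for large $k$.

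Put $B=E/E^\circ$. By the claim, the weights of the preimage of $B^\circ$ in $E$ are bounded above, so $B^\circ=0$. For $k\in\bN$, the elements $L_{k\alpha}$ and $L_{(k+1)\alpha}$ generate all $L_{j\alpha}$ with $j$ large. Hence they embed $B_{\mu-k\alpha}$ in $B_\mu\oplus B_{\mu+\alpha}$. Also $\dim B_{\nu+k\alpha}\le3\dim V_\nu$ for large $k$. It follows that $B$ is cuspidal.

Suppose that the lemma fails. Then $B\ne0$, so $c=0$, and $E$ has a weight $\mu\ne0$ above all weights of $E^\circ$. Let $\beta=m\alpha$, where $m\in\bN$ and $\mu\notin\bZ\beta$, and let the $\ell_k$ be attached to $-\beta$. By Lemma \ref{mathieu}, the $\Vir[\bZ\beta]$-module $(B_{\mu+\bZ\beta})^*$ has a composition series with factors $F_{\bZ\beta}(-\mu,b)$, where $b$ runs over a finite set independent of $m$. On the basis vector of such a factor with $\ell_0$-eigenvalue $x\in\mu/\beta+\bZ$, the operators $\ell_1$ and $R$ have coefficients
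\[
x+b\qquad\text{and}\qquad(x+b)(x+b+1)(x+b+2)-6(x+b)(x+1+2b)+6(x+3b).
\]
The numbers $\mu/m\alpha$ represent infinitely many classes modulo $\bZ$. So we can choose $m$ such that none of these coefficients vanishes.

Let $E'=U(\Vir[\bZ\beta])V_\mu$, $N=E'\cap E^\circ$ and $B'=E'/N\subseteq B_{\mu+\bZ\beta}$. By the choice of $m$, both $\ell_1$ and $R$ are bijective on $B'^*\subseteq E'^*$. Suppose that $N\neq0$. Let $\eta$ be its highest weight, and take $f\in(E'_\eta)^*$ that is nonzero on $N_\eta$. Then $\ell_1f$ and $\ell_2f$ lie in $B'^*$. After subtracting from $f$ an element of $(B'_\eta)^*$, we may assume that $\ell_1f=0$. By \eqref{R}, $\ell_2f=0$ as well, so $f$ vanishes on $\fn_{-\beta}E'$. But $\eta$ is below $\mu$, so $E'_\eta\subseteq\fn_{-\beta}E'$ by the PBW theorem. This contradiction shows that $N=0$. Thus $E'$ is cuspidal, and $-\alpha$ is slow by Lemma \ref{spread}, contrary to the hypothesis.
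\end{proof}

\begin{prop}\label{top}
Let $V$ be a simple weight $\fg$-module with $0<\dim V_\lambda<\infty$, and let $P$ consist of $0$ and the slow elements of $\Lambda$.
\begin{enumerate}
\item $P$ is parabolic. Put $H=P\cap(-P)$.
\item If $\lambda$ is regular, then $\Supp V$ meets only finitely many cosets of $H$ in $\lambda+P$.
\item $V\cong L(P,X)$ for a simple $\fg_H$-module $X$ with a nonzero finite dimensional weight space. If $H\ne0$, then $X$ is slow.
\end{enumerate}
\end{prop}
\begin{proof}
Changing $\lambda$ if it is not regular, we may assume that one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda$ is regular.
\item[(b)] $\lambda=c=0$, and every $V_\mu$ with $\mu\neq0$ is zero or infinite dimensional.
\end{enumerate}
Put $d=\dim V_\lambda$.

(1) Suppose that $\gamma\ne0$ is not slow. In case (a), Lemma \ref{spread} gives infinitely many even $k\in\bN$ with $\dim V_{\lambda+k\gamma}>2d$. For one of them $\Phi_0(\lambda,-k\gamma)\neq0$. Lemma \ref{gap}(1) then provides a $(-k\gamma)$-singular vector, so $-\gamma$ is slow.

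In case (b) we claim that
\begin{equation}\label{caseb}
V_{-\gamma}=0\quad\text{for every }\gamma\in\Lambda\setminus P.
\end{equation}
If $\gamma\in\Gamma$, then $\dim V_{-\gamma}\le2d$ by Lemmas \ref{gap}(2) and \ref{spread}, so $V_{-\gamma}=0$. If $\gamma\notin\Gamma$, then $(G_\gamma,G_{-\gamma})$ embeds $V_{-\gamma}$ in $V_0\oplus V_{-2\gamma}=V_0$, and again $V_{-\gamma}=0$. Applying \eqref{caseb} to the positive multiples of $\gamma$ shows that $-\gamma$ is slow. Thus $P\cup(-P)=\Lambda$ in both cases.

Now let $\alpha,\beta$ be slow, and suppose that $\alpha+\beta\notin P$. Put $\nu=\lambda$ in case (a), and $\nu=-\alpha-\beta$ in case (b). Then $\nu$ is regular and $\dim V_\nu\le d$. By (E2) and Proposition \ref{ineq},
\[
\dim V_{\nu+k\alpha+k\beta}\le3\dim V_{\nu+k\alpha}\le9d
\]
for large $k$. So $\alpha+\beta$ is slow by Lemma \ref{spread}, a contradiction.

(2) For $K\in\bN$, let $Z_K$ be the set of $(c',h)\in\bC^2$ such that $d_N(c',h)\le3d$ for all but at most $14$ of the integers $0\le N\le K$. By Lemma \ref{kac}, these sets form a decreasing sequence of Zariski closed sets. By Lemma \ref{growth} their intersection is $\{(0,0)\}$. So we can fix $K$ with $Z_K=\{(0,0)\}$. We claim that
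\begin{equation}\label{depth}
V_{\lambda+k\alpha}=0\quad\text{if }\alpha\in\Gamma,\ \alpha\succ0,\ k\ge K\text{ and }\lambda+k\alpha\text{ is regular}.
\end{equation}
Otherwise $\lambda+k\alpha$ is a weight of a nontrivial simple $\Vir[\bZ\alpha]$-subquotient of $V$. By Lemma \ref{truncate}, this subquotient has a highest weight $\lambda+k'\alpha$ with $k'\ge K$. By Proposition \ref{ineq} and (E1), $\dim V_{\lambda+i\alpha}\le3d$ for all but at most $14$ integers $i\ge0$. So the parameters $(c',h)$ of the subquotient, with respect to $-\alpha$, lie in $Z_K$. Then it is trivial, a contradiction.

Suppose that $\Supp V$ contains a chain $\lambda=\mu_0\prec\mu_1\prec\dots\prec\mu_n$ with $n=2K+32$. Let $\beta$ be a smallest one of the differences $\mu_i-\mu_{i-1}$, and let $\mu\in\{\mu_{n-1},\mu_n\}$ be regular. The $16$ numbers $\nu=\lambda+2k\beta$, $K\le k\le K+15$, satisfy $\mu\succ\nu$. By (E1), one of them is regular and has $\Phi(\nu,\mu-\nu)\neq0$. Then $\dim V_\mu\le3\dim V_\nu=0$ by \eqref{depth}. So there is no such chain.

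(3) Among the cosets of $H$ meeting $\Supp V$ there is a largest one, say $\mu+H$. This follows from (2) in case (a). In case (b) it follows from \eqref{caseb}, and the coset is $H$. The space $X=V_{\mu+H}$ is killed by $\fg_{P\setminus H}$. By the PBW theorem it is a simple $\fg_H$-module, and $V\cong L(P,X)$. If $H\neq0$, then $X$ is slow by the definition of $H$.

In case (b), $X$ contains $V_0$. In case (a), all but finitely many weights in $\lambda+P$ have finite multiplicity, so we are done if $\Supp X$ is infinite. Suppose that it is finite. Then it is a single point. This is clear if $H=0$. If $H\neq0$, then $[L_{-\beta},L_\beta]=2\beta L_0+\frac{\beta^3}{12}C$ kills $X$ for almost all $\beta\in H\cap\Gamma$, so $X=X_0$. Hence $X$ is a simple locally finite $\fg_0$-module, and is finite dimensional.
\end{proof}

Propositions \ref{top} and \ref{cusp} give our general result. Its converse part holds because $L(P,X)_\mu=X_\mu$ for $\mu\in\Supp X$.

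\begin{theo}\label{general}
Let $\fg$ be admissible with finitely generated index group, and let $V$ be a simple $\fg$-module. Then $L_0$ has a nonzero finite dimensional eigenspace in $V$ if and only if $V\cong L(P,X)$, where $P$ is parabolic and $X$ is a simple cuspidal $\fg_{P\cap(-P)}$-module.
\end{theo}

An infinite cyclic group has just three parabolic submonoids, so we obtain the following.

\begin{coro}
Let $\fg$ be admissible with $\Lambda\cong\bZ$, for example one of $W(N)$, $K(N)$ and $CK_6$. A simple $\fg$-module in which $L_0$ has a nonzero finite dimensional eigenspace is a Harish-Chandra module. It is cuspidal, or it has a highest or a lowest weight.
\end{coro}

For the $N=1$ algebras no condition on the index group is needed, and the answer is explicit.

\begin{theo}\label{main}
Let $\Gamma$ be any nonzero subgroup of $\bC$, and let $\fg=\fs[\Gamma,s]$ or $\Vir[\Gamma]$, with index group $\Lambda$. The nontrivial simple $\fg$-modules in which $L_0$ has a nonzero finite dimensional eigenspace are exactly the modules $L(P,X)$, where $P\subseteq\Lambda$ is parabolic, $H=P\cap(-P)$, and either
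\begin{enumerate}
\item $H\neq0$ and $X$ is a nontrivial $\fg_H$-module of the intermediate series, or
\item $H=0$ and $X$ is a nontrivial finite dimensional simple $\fg_0$-module.
\end{enumerate}
The module determines $P$ and the isomorphism class of $X$. It is a Harish-Chandra module if and only if $H=\Lambda$ or $\Lambda/H\cong\bZ$.
\end{theo}
\begin{proof}
If $H\ne0$, then $\fg_H$ is $\Vir[H]$ or of the form $\fs[H\cap\Gamma,s']$. Moreover $L(P,X)$ is trivial exactly when $X$ is. So the first assertion follows from Proposition \ref{top} and Theorem \ref{inter}.

Let $V=L(P,X)$ be as in the statement. Being nontrivial, $X$ contains a vector $v\neq0$ of regular weight $\mu$. Every nonzero element of $P$ is slow by Lemma \ref{spread}. If $\alpha\succ0$, then $v$ is $2\alpha$-singular, so $-\alpha$ is not slow by Lemma \ref{growth}. Thus $P$ is the monoid of Proposition \ref{top}, and $X$ is the part of $V$ in its largest $H$-coset. This proves uniqueness.

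Suppose that $V$ is a Harish-Chandra module. For $\beta\in\Gamma$ with $\beta\succ0$ we have
\begin{equation}\label{down}
L_\beta L_{-\beta}v=-(2\beta\mu+\beta^3c/12)v,
\end{equation}
so $\mu-\beta\in\Supp V$ with at most two exceptions. Given $\gamma\succ0$, apply Proposition \ref{top}(2) to a regular weight $\mu-2k\gamma$ of $V$, $k\in\bN$. Looking at the weights $\mu-2\beta$ with $0\prec\beta\prec\gamma$, we see that only finitely many elements of $\Lambda/H$ lie between $0$ and $\gamma$. A totally ordered abelian group with this property is $0$ or $\bZ$.

The converse is clear if $H=\Lambda$, and follows from the PBW theorem if $H=0$ and $\Lambda\cong\bZ$. In the remaining case we use the polynomial argument of \cite{BZ}. Let $\deg:\Lambda\to\bZ$ induce the order preserving isomorphism $\Lambda/H\cong\bZ$. Up to parity, $X$ is a subquotient of a $\fg_H$-module $T=T(\lambda,b)$. Let $M$ be the quotient of $U(\fg)\otimes_{U(\fg_P)}T$ by the largest submodule meeting $T$ trivially. Then $V$ is a subquotient of $M$. A weight space $M_\nu$ with $\deg(\lambda-\nu)=k>0$ is spanned by vectors
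\[
w=x^1_{\beta_1}\cdots x^p_{\beta_p}u_{\nu-\beta_1-\dots-\beta_p},\qquad x^i\in\{L,G\},\quad u\in\{e,e'\},\quad\deg\beta_i<0.
\]
There are finitely many choices of $p$, the $x^i$, $u$ and the $\deg\beta_i$. Fix one. A vector of $M_\nu$ is zero if it is killed by all products $y$ of basis elements of positive degrees with sum $k$. Commute such a $y$ to the right in $yw$. Since $c=0$, the two coordinates of $yw\in T$ are polynomials of degree at most $2k$ in the complex numbers $\beta_1,\dots,\beta_p$. So the vectors $w$ span a space of dimension at most $\binom{2k+p}{p}$. Hence $\dim M_\nu<\infty$.
\end{proof}

Finally, let $W_n=\mathrm{Der}\,\bC[t_1^{\pm1},\dots,t_n^{\pm1}]$. Here weights are taken with respect to the span of the $\ptl_i=t_i\ptl/\ptl t_i$, and the support of a simple weight module lies in a coset $\lambda+\bZ^n\subseteq\bC^n$. As in \cite{MZ2}, the module is \emph{dense} if its support is the whole coset, and \emph{punctured} if its support is $\bZ^n\setminus\{0\}$. It is \emph{cut} if its support lies in a translate of $\{x\in\bZ^n\mid a\cdot x\le0\}$ for some nonzero $a\in\bR^n$. It is \emph{mixed} if both finite and infinite multiplicities occur in the coset.

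\begin{theo}\label{witt}
Every simple weight $W_n$-module is dense, punctured or cut. Punctured modules, and dense modules with a finite dimensional weight space, are cuspidal. In particular, a mixed module is cut, and is neither dense nor punctured.
\end{theo}
\begin{proof}
Let $V$ be simple with support in $\lambda+\bZ^n$. Choose $u\in\bC^n$ with $u\cdot\mu\neq0$ for all nonzero $\mu$ in $\bZ^n\cup(\lambda+\bZ^n)$. Identify $\mu$ with $u\cdot\mu$, and put $L_\beta=t^\beta\sum_iu_i\ptl_i$. Then $W_n$ is admissible with $\Lambda=\Gamma\cong\bZ^n$ and $C=0$, and the weight spaces of $V$ are the eigenspaces of $L_0$.

If $V$ is dense and has a finite dimensional weight space, then $P=\Lambda$ in Theorem \ref{general}, so $V$ is cuspidal. If $V$ is punctured, then $V_0=0$ and $V_{-\alpha}\neq0$ for all $\alpha\ne0$. So $V$ is slow by Lemmas \ref{gap}(2) and \ref{spread}, and cuspidal by Proposition \ref{cusp}.

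If $V$ is neither dense nor punctured, then $V_\nu=0$ for some nonzero $\nu$ in the coset. Put
\[
Q=\{\alpha\in\Gamma\mid V_{\nu-\alpha}\neq0,\ \Phi(\nu,\alpha)\ne0\}.
\]
For $\alpha\in Q$, Lemma \ref{gap}(1) shows that the nonzero vectors of $V_{\nu-\alpha}$ are $\alpha$-singular of nonzero weight. So $\alpha$ is slow, and the computation \eqref{down} gives $V_{\nu-k\alpha}\ne0$ for all $k\in\bN$. Suppose that $\alpha_0+\alpha_1+\dots+\alpha_j=0$ with all $\alpha_i\in Q$, repetitions being allowed. By (E2) and Proposition \ref{ineq},
\[
\dim V_{\nu-k\alpha_0}=\dim V_{\nu+k\alpha_1+\dots+k\alpha_j}\le3^j\dim V_\nu=0
\]
for large $k$, a contradiction. As $Q$ consists of lattice points, the convex cone it spans is therefore not all of $\bR^n$. So $Q$ lies in a closed half-space through the origin. Since $\Supp V$ is the union of $\nu-Q$ and a finite set, $V$ is cut.
\end{proof}

\begin{thebibliography}{99}

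\bibitem{BF} Y. Billig, V. Futorny, Classification of irreducible representations of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720 (2016), 199--216.

\bibitem{BFIK} Y. Billig, V. Futorny, K. Iohara, I. Kashuba, Classification of simple strong Harish-Chandra $W(m,n)$-modules, arXiv:2006.05618.

\bibitem{BZ} Y. Billig, K. Zhao, Weight modules over exp-polynomial Lie algebras, J. Pure Appl. Algebra 191 (2004), 23--42.

\bibitem{CLL} Y. Cai, D. Liu, R. L\"u, Classification of simple Harish-Chandra modules over the $N=1$ Ramond algebra, J. Algebra 567 (2021), 114--127; arXiv:2007.04483.

\bibitem{CL} Y. Cai, R. L\"u, Classification of simple quasifinite modules for contact superconformal algebras with $N\ne4$, arXiv:2501.04230.

\bibitem{GLZ} X. Guo, R. Lu, K. Zhao, Classification of irreducible Harish-Chandra modules over generalized Virasoro algebras, arXiv:math/0607614.

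\bibitem{KR} V. Kac, A. Raina, Bombay lectures on highest weight representations of infinite dimensional Lie algebras, World Scientific, 1987.

\bibitem{LZ} R. Lu, K. Zhao, Classification of irreducible weight modules over higher rank Virasoro algebras, arXiv:math/0308133.

\bibitem{MP} C. Martin, A. Piard, Nonbounded indecomposable admissible modules over the Virasoro algebra, Lett. Math. Phys. 23 (1991), 319--324.

\bibitem{MMZ} C. Mart\'inez, O. Mathieu, E. Zelmanov, Cuspidal modules over superconformal algebras of rank $\ge1$, arXiv:2505.20974.

\bibitem{M} O. Mathieu, Classification of Harish-Chandra modules over the Virasoro Lie algebra, Invent. Math. 107 (1992), 225--234.

\bibitem{MZ1} V. Mazorchuk, K. Zhao, Classification of simple weight Virasoro modules with a finite-dimensional weight space, J. Algebra 307 (2007), 209--214.

\bibitem{MZ2} V. Mazorchuk, K. Zhao, Supports of weight modules over Witt algebras, Proc. Roy. Soc. Edinburgh Sect. A 141 (2011), 155--170; arXiv:0906.0947.

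\bibitem{MR} J. C. McConnell, J. C. Robson, Noncommutative Noetherian rings, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{SS} R. Shen, Y. Su, Classification of irreducible weight modules with a finite dimensional weight space over twisted Heisenberg-Virasoro algebra, arXiv:math/0512209.

\bibitem{S1} Y. Su, Classification of Harish-Chandra modules over the super-Virasoro algebras, Comm. Algebra 23 (1995), 3653--3675.

\bibitem{S2} Y. Su, Simple modules over the higher rank super-Virasoro algebras, arXiv:math/0304037.

\bibitem{S3} Y. Su, Classification of Harish-Chandra modules over the higher rank Virasoro algebras, Comm. Math. Phys. 240 (2003), 539--551.

\bibitem{SZ} Y. Su, K. Zhao, Generalized Virasoro and super-Virasoro algebras and modules of the intermediate series, J. Algebra 252 (2002), 1--19.

\bibitem{XL} Y. Xue, R. L\"u, Simple weight modules with finite-dimensional weight spaces over Witt superalgebras, J. Algebra 574 (2021), 92--116.

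\bibitem{ZX} X. Zhang, Z. Xia, Classification of simple weight modules for the Neveu-Schwarz algebra with a finite-dimensional weight space, arXiv:1201.1337.

\end{thebibliography}

\end{document}
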